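\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\dEu}{\check{\mathrm{E}}\mathrm{u}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[Index formula in arbitrary coordinates]
{Index formula for MacPherson cycles of affine varieties in arbitrary coordinates}
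\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C17; Secondary 14C25, 32S60, 32S20, 58K05}

\keywords{constructible function, polar cycles, index theorem, logarithmic cotangent bundle, singularities at infinity, stratified Morse theory}

\begin{abstract}
We prove an index formula for the Euler characteristic of a constructible function on a closed affine variety, and on its successive coordinate slices, with no assumption on the coordinates. In particular it applies to every polynomial map. Its terms are the degrees of explicit polar cycles, which are indexed by subsets of the coordinates, lie partly at infinity, and represent the Chern--MacPherson class.

For general coordinates this is the formula of Sch\"urmann and Tib\u ar. We determine exactly the coordinates for which their formula holds, we show that general coordinates give the largest degrees, and we realize all our degrees as Morse numbers of one explicit function.
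\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Chern classes that MacPherson \cite{MP} attached to a constructible function can be represented by polar varieties, once coordinates in general position have been chosen. For germs this is due to L\^e and Teissier \cite{LT} and to Massey \cite{Ma1}. For affine varieties it is due to Sch\"urmann and Tib\u ar \cite{ST}, who also expressed Euler characteristics through the degrees of the polar varieties, extending a formula of Seade, Tib\u ar and Verjovsky \cite{STV}. The purpose of this paper is to remove the hypothesis of general position from their theorem.

Let $X\subset\bC^N$ be a closed algebraic set, let $\cS$ be an algebraic Whitney stratification of $X$ with connected strata, and let $\alpha$ be an $\cS$-constructible function with normal Morse indices $\eta(S,\alpha)$. We write $[k]=\{1,\dots,k\}$ and $x_I=(x_i)_{i\in I}$. Put
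\[
\chi_k(\alpha):=\chi(X\cap\{x_{[k]}=t\},\alpha)\qquad\text{for general }t\in\bC^k .
\]
Thus $\chi_0(\alpha)=\chi(X,\alpha)$, and we set $\chi_k(\alpha)=0$ for $k>N$. For an irreducible $Z\subset\bC^N$ and $k\le\dim Z$, the polar variety $P_k(Z)$ is the closure of the critical locus of $x_{[k+1]}$ on $Z_\reg$, with $P_{\dim Z}(Z)=Z$. In general linear coordinates the map $x_{[k]}:P_k(Z)\to\bC^k$ is finite. Its degree $\gamma_k(Z)$ does not depend on the general coordinates, and we call it the \emph{generic degree}; it is $0$ for $k>\dim Z$. With $\gamma_k(\alpha)=\sum_S(-1)^{\dim S}\eta(S,\alpha)\gamma_k(\bar S)$, the main result of \cite[Theorem 1.2]{ST} states that, in general coordinates,
\begin{equation}\label{eq:ST}
\chi_k(\alpha)-\chi_{k+1}(\alpha)=(-1)^k\gamma_k(\alpha).
\end{equation}

Later work on these degrees, where they appear as linear optimization degrees, keeps the coordinates general \cite{MRWW2,Go}. Special functions have been treated one at a time. Tib\u ar \cite{Ti} allows pencils with isolated singularities in the axis. Dutertre and Grulha \cite{DG} allow one polynomial with finitely many stratified critical points, and correct the formula by Brasselet numbers at infinity. Maxim and Tib\u ar \cite{MT} perturb a polynomial by a general linear form. The logarithmic index theorems of Wu and Zhou \cite{WZ} and of Maxim, Rodriguez, Wang and Wu \cite{MRWW1} need no general position, and we shall use them. They compute an intersection class, and do not decompose it into polar cycles attached to given coordinates.

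In special coordinates the polar varieties may be too large, and they may fail to be finite over $\bC^k$. Even the sign in (\ref{eq:ST}) goes wrong. For the smooth surface $X=\{x_1x_2=1\}\subset\bC^3$ one has $\chi_0(1_X)-\chi_1(1_X)=-1$, whereas (\ref{eq:ST}) asks for a number of points. We therefore use one polar cycle for each \emph{subset} of $[N]$, and we allow components at infinity.

Let $L$ be the total space of the line bundle $\Omega^1_{\bP^1}(\log\infty)$. Then $L^N$ is a vector bundle over $(\bP^1)^N$ which extends $T^*\bC^N$. Let $E_i\subset L^N$ be the divisor on which the $i$-th component of the covector is zero. For an irreducible $V\subset L^N$ put
\[
(\partial_i^0V,\ \partial_i^1V):=
\begin{cases}
(E_i\cdot V,\ 0)&\text{if }V\not\subset E_i,\\
(0,\ V)&\text{if }V\subset E_i,
\end{cases}
\]
and extend linearly to cycles. For $I\subset[N]$ let $\eps_i=1$ if $i\in I$, and $\eps_i=0$ otherwise. If $T_Z^*\subset T^*\bC^N$ is the conormal space of $Z$ and $\ov{T_Z^*}$ is its closure in $L^N$, we define the \emph{polar cycle}
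\begin{equation}\label{eq:polar}
P_I(Z):=\partial_1^{\eps_1}\partial_2^{\eps_2}\cdots\partial_N^{\eps_N}\,\ov{T_Z^*}.
\end{equation}
It is an effective cycle of dimension $|I|$ in the zero section $(\bP^1)^N$, and it involves no auxiliary choice. Let $\gamma_I(Z)\ge0$ be the degree of $x_I:P_I(Z)\to(\bP^1)^I$. The \emph{MacPherson cycles} of $\alpha$ and their degrees are
\[
\Lambda_I(\alpha):=\sum_{S\in\cS}(-1)^{\dim S}\eta(S,\alpha)P_I(\bar S),\qquad
\gamma_I(\alpha):=\sum_{S\in\cS}(-1)^{\dim S}\eta(S,\alpha)\gamma_I(\bar S).
\]
Setting aside the components which lie in the next divisor is the idea of the St\"uckrad--Vogel algorithm \cite{SV}. Massey uses it in the local theory \cite{Ma2}.

Write $\check c_k^M=(-1)^kc_k^M$ for the dual Chern--MacPherson classes, and $h_i$ for the hyperplane class of the $i$-th factor of $(\bP^1)^N$.

\begin{theorem}\label{t:cycles}
In any coordinates, the restriction of $\sum_{|I|=k}\Lambda_I(\alpha)$ to $\bC^N$ represents $\check c_k^M(\alpha)\in CH_k(X)$. The extension $\bar\alpha$ of $\alpha$ by zero to $(\bP^1)^N$ satisfies
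\[
\check c_*^M(\bar\alpha)=\sum_{I\subset[N]}\ \prod_{i\in I}(1-h_i)\cap[\Lambda_I(\alpha)]\ \in\ CH_*\bigl((\bP^1)^N\bigr).
\]
\end{theorem}

Our main result is the corresponding index formula.

\begin{theorem}\label{t:index}
For any coordinates, any constructible function $\alpha$ and $0\le k\le N$,
\begin{equation}\label{eq:index}
\chi_k(\alpha)-\chi_{k+1}(\alpha)=\sum_{I\supset[k],\ k+1\notin I}(-1)^{|I|}\gamma_I(\alpha).
\end{equation}
Consequently $\chi(X,\alpha)=\sum_{I\subset[N]}(-1)^{|I|}\gamma_I(\alpha)$.
\end{theorem}

Arbitrary regular functions $f_1,\dots,f_m$ on $X$ become the first $m$ coordinates under the embedding $x\mapsto(f(x),x)$. So the theorem covers every polynomial map, whatever its singularities in $X$ or at infinity. Theorem \ref{t:allvalues} is a more precise version, in which the values $t$ are arbitrary too.

We next determine when the new terms disappear, and what ``general'' has to mean in (\ref{eq:ST}). For $0\le k<N$ consider the closed set
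\[
\Pi_k(Z):=\{x\in Z\mid (T_Z^*)_x\text{ contains a nonzero combination of }dx_1,\dots,dx_{k+1}\}.
\]
Let $\gamma_I^\infty(Z)$ be the contribution to $\gamma_I(Z)$ of the components of $P_I(Z)$ which do not meet $\bC^N$.

\begin{theorem}\label{t:exact}
Let $Z\subset\bC^N$ be closed and irreducible.
\begin{enumerate}
\item[(a)] The maps $x_{[k]}:\Pi_k(Z)\to\bC^k$, $0\le k<N$, are all finite if and only if $\gamma_I^\infty(Z)=0$ for all $I$ and $\gamma_I(Z)=0$ for all $I$ not of the form $[k]$.
\item[(b)] Formula {\rm(\ref{eq:ST})}, with the generic degrees, holds for $\alpha=\Eu_Z$ and all $k$ if and only if there is a constant $c$ such that
\begin{equation}\label{eq:growth}
\|x\|\le c\,(1+\|x_{[k]}\|)\qquad\text{for all }x\in\Pi_k(Z),\ 0\le k<N.
\end{equation}
\end{enumerate}
\end{theorem}

By (a) and Note \ref{n:general}, formula (\ref{eq:index}) reduces to (\ref{eq:ST}) in general coordinates. The functions $\Eu_{\bar S}$ form a basis of the $\cS$-constructible functions. Hence (\ref{eq:ST}) holds for all such functions exactly when every $\bar S$ satisfies (\ref{eq:growth}). This condition involves no stratification at infinity.

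Although (\ref{eq:index}) has more terms than (\ref{eq:ST}), their total size is never larger.

\begin{theorem}\label{t:max}
For every irreducible $Z\subset\bC^N$ and any linear coordinates,
\[
\sum_k\gamma_k(Z)u^k-\sum_I\gamma_I(Z)u^{|I|}=(1+u)Q(u),
\]
where the polynomial $Q$ has nonnegative integer coefficients.
\end{theorem}

Finally, each term of (\ref{eq:index}) counts cells. Consider the proper function
\begin{equation}\label{eq:rho}
\rho(x)=\sum_{i=1}^N\delta_i\log(1+|x_i-a_i|^2),\qquad a_i\in\bC,\ \delta_i>0.
\end{equation}
Let the parameters be chosen in the order $a_N,\dots,a_1,\delta_1,\dots,\delta_N$. We say that a statement holds \emph{eventually} if it holds whenever each $a_i$ avoids a finite set and each $\delta_i$ is below a positive bound, both depending on the earlier choices.

\begin{theorem}\label{t:morse}
In any coordinates, the following holds eventually. The function $\rho$ has finitely many stratified critical points on $X$, and all are stratified Morse points. Those on $S$ can be labelled by subsets of $[N]$ so that exactly $\gamma_I(\bar S)$ have label $I$, and these have index $\dim S-|I|$ on $S$.

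For $0\le k<N$, the slice $X\cap\{x_{[k]}=a_{[k]}\}$ is obtained up to homotopy from $X\cap\{x_{[k+1]}=a_{[k+1]}\}$ by attaching the Morse data of the points whose label contains $[k]$ but not $k+1$.
\end{theorem}

For a smooth connected $X$ of dimension $n$, the last two theorems give
\begin{equation}\label{eq:betti}
b_j(X)\ \le\sum_{|I|=n-j}\gamma_I(X)\ \le\ \gamma_{n-j}(X).
\end{equation}
The first inequality can be an equality for all $j$ while the second is far from one; see Example \ref{e:arr}.

\section{Logarithmic characteristic cycles and MacPherson cycles}\label{s:cycles}

\subsection{Characteristic cycles}
All varieties and constructible functions are complex algebraic. We refer to \cite[\S2]{ST} and \cite{Sch} for the following facts. On a smooth variety, the map
\[
CC(\alpha)=\sum_S(-1)^{\dim S}\eta(S,\alpha)\,T^*_{\bar S}
\]
is an isomorphism from constructible functions to conic Lagrangian cycles. It sends $\dEu_Z:=(-1)^{\dim Z}\Eu_Z$ to $T_Z^*$. Here $\eta(S,\alpha)=\alpha(x)-\chi(l_S,\alpha)$, where $l_S$ is the complex link at $x\in S$. These indices do not change under restriction to a submanifold transversal to the strata \cite[Note 3.4]{ST}.

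For an irreducible conic subvariety $V$ of a vector bundle $E$, let $\widehat V$ be its closure in $\bP(E\oplus1)$ and let $\tau=c_1(\cO(1))$. The Segre class $s(V)$ is the image of $(1-\tau)^{-1}\cap[\widehat V]$ in the base \cite[Chapter 4]{Fu}. As $T^*\bC^N$ is trivial, \cite[Lemme 1.2.1]{Sa} and \cite{Ken} give
\begin{equation}\label{eq:segre}
\check c_*^M(\alpha)=s(CC(\alpha))\in CH_*(X).
\end{equation}
We also need the logarithmic version.

\begin{theorem}[{\cite[Theorem 1.1]{MRWW1}, \cite[Theorem 1.6]{WZ}}]\label{t:log}
Let $M$ be a smooth projective variety, $D\subset M$ a normal crossing divisor, and $E$ the vector bundle with sheaf of sections $\Omega^1_M(\log D)$. Let $\alpha$ be a constructible function on $M\setminus D$, with extension by zero $\bar\alpha$, and let $\ov{CC(\alpha)}$ be the closure of $CC(\alpha)$ in $E$. Then
\[
\check c_*^M(\bar\alpha)=c(E)\cap s\bigl(\ov{CC(\alpha)}\bigr)\in CH_*(M).
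\]
In particular, $\chi(M\setminus D,\alpha)$ is the intersection number of $\ov{CC(\alpha)}$ with the zero section of $E$.
\end{theorem}

\subsection{Polar cycles}
Write covectors as $\sum\xi_i\,dx_i$. A fibre coordinate on the $i$-th factor $L$, and so an equation of $E_i$, is given by $\xi_i$ where $x_i\ne\infty$ and by $x_i\xi_i$ where $x_i\neq0$. We extend $P_I$, $\gamma_I$ and $\gamma_I^\infty$ linearly to conic Lagrangian cycles, so that $\Lambda_I(\alpha)=P_I(CC(\alpha))$. All the cycles met in (\ref{eq:polar}) are conic. For $N=0$ the only variety is a point, and it has $\gamma_\emptyset=1$. All our inductions start from this case.

\begin{note}\label{n:general}
Let $n=\dim Z<N$ and let the coordinates be general. Put
\[
R_k=\bP(T_Z^*)\cap\{\xi_{k+2}=\dots=\xi_N=0\},\qquad R_{-1}=\emptyset .
\]
By \cite[Propositions 2.7 and 2.8]{ST} and their proof, $R_k$ is empty or generically reduced of pure dimension $k$, and its cycle pushes forward to $[P_k(Z)]$, which is read as $0$ for $k>n$. Its image $\Pi_k(Z)$ is $P_k(Z)$ for $k\le n$, and $Z$ for $k\ge n$.

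The affine cone $K_k$ over $R_k$ is the image of the total space of $\cO(-1)|_{R_k}$. On that space, the divisor of $\xi_{k+1}$ is the zero section plus the preimage of $R_{k-1}$. Hence, over $\bC^N$,
\[
K_{N-1}=T_Z^*,\qquad \partial^1_{k+1}K_k=0,\qquad \partial^0_{k+1}K_k=K_{k-1}+[P_k(Z)].
\]
A cycle in the zero section lies in every $E_i$. So the affine part of $P_{[k]}(Z)$ is $[P_k(Z)]$, and the other $P_I(Z)$ have no affine part. The finiteness condition of Theorem \ref{t:exact}(a) holds by \cite[Proposition 3.2]{ST}.
\end{note}

\subsection{Proof of Theorem \ref{t:cycles}}
We compute in the Chow group of the closure of $X$ in $(\bP^1)^N$. Let $V\not\subset E_i$ be irreducible and conic. Since $L$ has degree $-1$, the closure of $E_i$ in $\bP(L^N\oplus1)$ has class $\tau-h_i$. It does not contain the irreducible variety $\widehat V\setminus V$, so it cuts out on $\widehat V$ the closure of $E_i\cdot V$. Now
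\[
(1-\tau)^{-1}(\tau-h_i)=(1-h_i)(1-\tau)^{-1}-1,
\]
and $[\widehat V]$ pushes forward to $0$, because its fibres over the base have positive dimension. Thus $s(E_i\cdot V)=(1-h_i)\cap s(V)$. It follows that every conic cycle $C$ satisfies
\[
(1-h_i)\cap s(C)=s(\partial_i^0C)+(1-h_i)\cap s(\partial_i^1C).
\]
Apply this for $i=N,\dots,1$. We have $c(L^N)=\prod_i(1-h_i)$, and a cycle in the zero section is its own Segre class. Therefore
\[
c(L^N)\cap s\bigl(\ov{CC(\alpha)}\bigr)=\sum_I\ \prod_{i\in I}(1-h_i)\cap[\Lambda_I(\alpha)].
\]
The second assertion now follows from Theorem \ref{t:log}. The first follows from (\ref{eq:segre}) by restricting to $X$, where all $h_i$ vanish. \qed

\section{Degrees of polar cycles and the index formula}\label{s:index}

\subsection{Projection along the last coordinate}
Let $\pi:\bC^N\to\bC^{N-1}$ forget $x_N$, and let $(\pi_*\alpha)(y)=\chi(\pi^{-1}(y),\alpha)$. We call an irreducible $Z\subset \bC^N$ a \emph{cylinder} if $Z=Z'\times\bC$. This is equivalent to $\partial/\partial x_N$ being tangent to $Z_\reg$, that is, to $\ov{T_Z^*}\subset E_N$. If $Z$ is not a cylinder, then $\pi|_Z$ is generically finite, but it need not be proper or have finite fibres.

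The next lemma controls the cycles at infinity. We allow additional poles on the base. Let $B_1,\dots,B_{N-1}\subset\bP^1$ be finite sets containing $\infty$, and put $U=\prod_{i<N}(\bP^1\setminus B_i)$. Let $L_B$ be the cotangent bundle of $(\bP^1)^{N-1}$ with logarithmic poles along the complement of $U$. The projection $q:L_B\times L\to L_B$ is proper on $E_N=L_B\times\bP^1$.

\begin{lemma}\label{l:isotropy}
Assume that $Z$ is not a cylinder, and let $W$ be the closure of $T_Z^*|_{U\times\bC}$ in $L_B\times L$.
\begin{enumerate}
\item[(a)] If $V$ is a component of $W\cap E_N$ and $\dim q(V)=N-1$, then $q(V)$ is the closure of a conic Lagrangian subvariety of $T^*U$.
\item[(b)] If $V$ is a component of $W\cap\{x_N=\infty\}$ and $q(V)$ meets $T^*U$, then $V\subset E_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $V$ is a conic divisor of $W$. Let $F$ be a prime divisor over $V$ in the normalization of $W$. We work near a general point of $F$, with a local equation $z$ of $F$. Put $B_N=\{\infty\}$, and let $K$ be the set of $i\le N$ such that $x_i$ is constant on $F$ with value in $B_i$.

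For $i\in K$, take a coordinate $w_i$ on $\bP^1$ centred at that value. Then $w_i=z^{m_i}v_i$, with $m_i>0$ and $v_i$ a unit, and $\xi_i\,dx_i=\theta_i\,dw_i/w_i$, with $\theta_i$ holomorphic. For $i\notin K$, both $x_i$ and $\xi_i$ are holomorphic. The Liouville form vanishes on $T_Z^*$, so
\[
\Bigl(\sum_{i\in K}m_i\theta_i\Bigr)\frac{dz}z+\sum_{i\in K}\theta_i\frac{dv_i}{v_i}+\sum_{i\notin K}\xi_i\,dx_i=0.
\]
The coefficient of $dz/z$ must be divisible by $z$. Restricting to $F$, we obtain
\begin{equation}\label{eq:residue}
\sum_{i\in K}m_i\theta_i=0,\qquad \sum_{i\in K}\theta_i\frac{dv_i}{v_i}+\sum_{i\notin K}\xi_i\,dx_i=0\qquad\text{on }F.
\end{equation}
In case (b) we have $K=\{N\}$, and the first equation gives $\theta_N=0$, as required.

In case (a), the terms of index $N$ in (\ref{eq:residue}) vanish. Put $K'=K\setminus\{N\}$. If $K'=\emptyset$, then $q(V)$ meets $T^*U$ and is isotropic there, which is our claim. Suppose that $K'\neq\emptyset$. Define a map $\Phi$ from the product of our neighbourhood in $F$ with $\bC^*\ni\lambda$ to the cotangent bundle of $(\bC^*)^{K'}\times\bC^{[N-1]\setminus K'}$ as follows. For $i\notin K'$ its component is $(x_i,\xi_i)$. For $i\in K'$ it is the covector $\theta_i\,dy_i/y_i$ at the point $y_i=\lambda^{m_i}v_i$.

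By (\ref{eq:residue}), $\Phi$ pulls the Liouville form back to zero, so it has rank at most $N-1$. Forgetting the coordinates $y_i$ turns $\Phi$ into $q|_F$ and kills the nonzero vector $d\Phi(\partial/\partial\lambda)$. So $q|_F$ has rank at most $N-2$, a contradiction.
\end{proof}

\begin{definition}
We define linear maps $\pi^0,\pi^1$ from conic Lagrangian cycles of $T^*\bC^N$ to those of $T^*\bC^{N-1}$. If $Z=Z'\times\bC$, put $\pi^0T_Z^*=0$ and $\pi^1T_Z^*=T_{Z'}^*$. Otherwise put $\pi^1T_Z^*=0$, and define $\pi^0T_Z^*$ by
\[
\ov{\pi^0T_Z^*}=q_*\bigl(E_N\cdot\ov{T_Z^*}\bigr)\quad\text{in }L^{N-1}.
\]
This makes sense by Lemma \ref{l:isotropy}(a), with all $B_i=\{\infty\}$. Both maps send effective cycles to effective cycles.
\end{definition}

The following is a form of the functoriality of characteristic cycles, cf.\ \cite{Gi,Sa} and \cite[\S3]{WZ}. We need it as an equality of cycles with the two signs separated, so we give a proof.

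\begin{proposition}\label{p:push}
For every constructible function $\alpha$ on $\bC^N$,
\[
CC(\pi_*\alpha)=\pi^0CC(\alpha)-\pi^1CC(\alpha).
\]
\end{proposition}

\begin{proof}
We may take $\alpha=\dEu_Z$. If $Z=Z'\times\bC$, then $\pi_*\alpha=-\dEu_{Z'}$. Assume that $Z$ is not a cylinder, and define $\beta$ by $CC(\beta)=\pi^0T_Z^*$. Take $U$ and $W$ as in Lemma \ref{l:isotropy}. The cycle $q_*(E_N\cdot W)$ agrees with $CC(\beta)$ over $U$, and by the lemma it is the closure of its part over $U$. Let $[0]$ denote a zero section. Theorem \ref{t:log}, used twice, and the projection formula give
\[
\chi(U,\pi_*\alpha)=\chi(U\times\bC,\alpha)=W\cdot[0]=q_*(E_N\cdot W)\cdot[0]=\chi(U,\beta).
\]
The indicator function of a point $y$ is $\prod_{i<N}(1-1_{\{x_i\ne y_i\}})$, which is a linear combination of functions $1_U$. Hence $\pi_*\alpha=\beta$.
\end{proof}

\begin{proposition}\label{p:degrees}
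Let $C$ be a conic Lagrangian cycle of $T^*\bC^N$ and let $I\subset[N-1]$. Then
\[
q_*P_I(C)=P_I(\pi^0C),\qquad P_{I\cup\{N\}}(C)=P_I(\pi^1C)\times\bP^1 .
\]
In particular $\gamma_I(C)=\gamma_I(\pi^0C)$ and $\gamma_{I\cup\{N\}}(C)=\gamma_I(\pi^1C)$. Moreover, every irreducible $Z$ has at least one positive degree $\gamma_J(Z)$.
\end{proposition}

\begin{proof}
Let $V\subset E_N$ be irreducible and let $i<N$. Then $V\subset E_i$ if and only if $q(V)\subset E_i$. If neither holds, then $q_*(E_i\cdot V)=E_i\cdot q_*V$ as cycles, by \cite[Proposition 2.3(c)]{Fu}. So $q_*$ commutes with $\partial_i^0$ and $\partial_i^1$. As $q_*\partial_N^0\ov C=\ov{\pi^0C}$, this gives the first formula. The second follows from $\partial_N^1\ov C=\ov{\pi^1C}\times\bP^1$.

The last assertion follows by induction, provided that one of $\pi^0T_Z^*$, $\pi^1T_Z^*$ is nonzero. This is clear for a cylinder. Otherwise $\pi_*\Eu_Z$ equals the degree of $\pi|_Z$ at a general point of $\pi(Z)$, so $\pi^0T_Z^*\neq0$ by Proposition \ref{p:push}.
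\end{proof}

\subsection{Proof of Theorem \ref{t:index}}
For $J\subset\{k+1,\dots,N\}$, with indicator $(\eps_i)$, consider the cycle of $T^*\bC^k$
\begin{equation}\label{eq:disc}
\pi^{\eps_{k+1}}\cdots\pi^{\eps_N}CC(\alpha)=\sum_{Y\subset\bC^k}m_{J,Y}\,T_Y^* .
\end{equation}

\begin{theorem}\label{t:allvalues}
For any coordinates and for every $t\in\bC^k$,
\[
\chi(X\cap\{x_{[k]}=t\},\alpha)=\sum_{I\supset[k]}(-1)^{|I|}\gamma_I(\alpha)+\sum_J(-1)^{|J|}\sum_{Y\neq\bC^k}m_{J,Y}\,\dEu_Y(t).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{p:push}, applied $N-k$ times, the left side equals $\sum_{J,Y}(-1)^{|J|}m_{J,Y}\dEu_Y(t)$. By Proposition \ref{p:degrees}, $\gamma_{[k]\cup J}(\alpha)=\sum_Ym_{J,Y}\gamma_{[k]}(Y)$. The number $\gamma_{[k]}(Y)$ is $1$ for $Y=\bC^k$ and $0$ otherwise. So $m_{J,\bC^k}=\gamma_{[k]\cup J}(\alpha)$, and it remains to note that $\dEu_{\bC^k}=(-1)^k$.
\end{proof}

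The last sum vanishes when $t$ lies on none of the proper subvarieties $Y$ occurring in (\ref{eq:disc}). Hence $\chi_k(\alpha)=\sum_{I\supset[k]}(-1)^{|I|}\gamma_I(\alpha)$, and Theorem \ref{t:index} follows. \qed

\begin{example}
(a) The surface $\{x_1x_2=1\}\subset\bC^3$ is a cylinder over a hyperbola. Its nonzero degrees are $\gamma_{\{1,3\}}=\gamma_{\{3\}}=1$. The second one accounts for $\chi_0-\chi_1=-1$.

(b) Let $X=\{x_1=x_2+x_2^2x_3\}$, the graph of Broughton's polynomial. Then $\pi_*1_X=1-1_{\{x_2=0\}}+1_{\{0\}}$, so the nonzero degrees are $\gamma_{\{1,2\}}=\gamma_{\{1\}}=\gamma_\emptyset=1$. Thus $\chi_0-\chi_1=1$, although $x_1$ has no critical point on $X$. The point $P_\emptyset(X)$ lies at infinity.

(c) For $X=\{x_2=x_1x_3\}$ one finds in the same way $\gamma_{\{1,2\}}=\gamma_{\{2\}}=\gamma_\emptyset=1$. The last two terms cancel in (\ref{eq:index}). So Theorem \ref{t:exact}(a) describes the absence of new terms, which is stronger than the vanishing of their sum.
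\end{example}

\section{Comparison with general coordinates}\label{s:compare}

\subsection{The loss under a special projection}
Let $\chi_k^\gen(\alpha)$ be the Euler characteristic of $\alpha$ on a general affine subspace of codimension $k$, and let it be $0$ if there is no such subspace. By \cite[Theorem 1.2]{ST},
\begin{equation}\label{eq:gen}
(-1)^k\gamma_k(\alpha)=\chi_k^\gen(\alpha)-\chi_{k+1}^\gen(\alpha).
\end{equation}
This holds trivially for the constant function on $\bC^N$ as well. Let $p\in\bP^N$ be the point at infinity of the $x_N$-axis, and let $\widetilde Z$ denote the closure of $Z$ in $\bP^N$.

\begin{proposition}\label{p:loss}
Let $Z$ be irreducible and let $\alpha=\dEu_Z$. The integers
\[
\mu_k:=(-1)^k\bigl(\chi_k^\gen(\alpha)-\chi_k^\gen(\pi_*\alpha)\bigr)
\]
are nonnegative, and $\mu_0=0$. They all vanish if and only if $p\notin\widetilde Z$.
\end{proposition}

\begin{proof}
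Call a constructible function \emph{effective} if its characteristic cycle is effective. Extension by zero from an open set $\{f\neq0\}\subset\bC^m$ to $\bC^m$ preserves effectivity. This is known from \cite{Gi}. It also follows from Proposition \ref{p:push}, since the extension is the direct image from the hypersurface $\{x_{m+1}f=1\}$, which contains no cylinder.

Clearly $\mu_0=0$. Let $1\le k\le N$, and let $A\subset\bP^N$ be a general subspace of codimension $k-1$ through $p$. Let $\beta$ be the extension by zero of $\alpha|_{A\cap\bC^N}$ to $A$. By Bertini's theorem, $A\cap\bC^N$ is transversal to a Whitney stratification of $Z$. So $(-1)^{k-1}\beta$ is effective on $A\cap\bC^N$, and hence on $A$.

Stratify $A$ so that $\beta$ is constructible and $\{p\}$ is a stratum. In an affine chart of $A$ centred at $p$, take a general linear form $l$, and let $H_w\subset A$ be the projective hyperplane $\{l=w\}$. For small $w\neq0$ we have
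\[
\chi(H_w,\beta)=\chi_k^\gen(\alpha),\qquad \chi(H_0,\beta)=\chi_k^\gen(\pi_*\alpha).
\]
The hyperplane $H_0$ is transversal to all strata other than $\{p\}$. By Thom's isotopy lemma, the parts of $H_0$ and $H_w$ outside a small ball around $p$ contribute equally. Inside the ball, $H_0$ contributes $\beta(p)$, and $H_w$ is a complex link of $p$. Therefore
\[
\mu_k=(-1)^{k-1}\eta(\{p\},\beta).
\]
This is a coefficient of the effective cycle $CC((-1)^{k-1}\beta)$. So $\mu_k\ge0$, with equality if $p\notin\widetilde Z$.

Suppose that $p\in\widetilde Z$, and put $n=\dim Z$. A general subspace of codimension $n$ through $p$ meets $\widetilde Z$ in a finite set. This set has at most $\deg Z$ points, and one of them is $p$. Its affine points are regular points of $Z$, and their number is $(-1)^n\chi_n^\gen(\pi_*\alpha)$. As $(-1)^n\chi_n^\gen(\alpha)=\deg Z$, we get $\mu_n>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact}}
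We use induction on $N$. If $Z=\bC^N$, all $\Pi_k(Z)$ are empty and all the conditions hold. So let $Z\ne\bC^N$. Then $\Pi_{N-1}(Z)=Z$. When $Z$ is not a cylinder, write $\pi^0T_Z^*=\sum m_YT_Y^*$ with all $m_Y>0$.

Suppose for the moment that $\pi|_Z$ is finite. Then $Z$ is closed in $\bC^{N-1}\times\bP^1$. So a component of $P_I(Z)$ lies at infinity if and only if its image under $q$ does, and Proposition \ref{p:degrees} gives
\begin{equation}\label{eq:inf}
\gamma_I^\infty(Z)=\sum_Ym_Y\gamma_I^\infty(Y),\qquad I\subset[N-1].
\end{equation}
Moreover $q$ is finite on $T_Z^*\cap E_N$, so it maps this set onto $\bigcup_YT_Y^*$. Hence
\begin{equation}\label{eq:loci}
\pi(\Pi_k(Z))=\bigcup_Y\Pi_k(Y),\qquad k\le N-2.
\end{equation}

(a) If $\pi|_Z$ is finite, each of the two conditions holds for $Z$ exactly when it holds for all $Y$. This follows from (\ref{eq:inf}), (\ref{eq:loci}) and Proposition \ref{p:degrees}, and we conclude by induction.

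If $\pi|_Z$ is not finite, the first condition fails for $k=N-1$. We show that the second fails too. If $Z$ is a cylinder, take $I$ with $\gamma_I(Z)>0$. Then $N\in I\ne[N]$, so $I$ is not of the form $[k]$. If $Z$ is not a cylinder, we use that $\pi|_Z$ is not proper, so that the closure of $Z$ meets $\bC^{N-1}\times\{\infty\}$. By Lemma \ref{l:isotropy}(b), the cycle $E_N\cdot\ov{T_Z^*}$ has a component in $L^{N-1}\times\{\infty\}$. By Lemma \ref{l:isotropy}(a), this component has the form $\ov{T_Y^*}\times\{\infty\}$. Hence $\gamma_I^\infty(Z)\ge\gamma_I(Y)$ for all $I\subset[N-1]$, and the right side is positive for some $I$.

(b) Put $\alpha=\dEu_Z$ and $d_k(Z)=(-1)^k(\chi_k^\gen(\alpha)-\chi_k(\alpha))$. By (\ref{eq:gen}), formula (\ref{eq:ST}) holds for all $k$ exactly when the sequence $d(Z)$ is zero. Call a nonzero sequence \emph{positive} if its last nonzero term is positive. Sums of positive sequences are positive. We prove that $d(Z)$ is zero if (\ref{eq:growth}) holds, and positive otherwise.

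If $Z$ is a cylinder of dimension $n<N$, then (\ref{eq:growth}) fails for $k=N-1$. Also $\chi_k(\alpha)=0$ for $k\ge n$, so the last nonzero term is $d_n(Z)=\deg Z$.

If $Z$ is not a cylinder, then $\pi_*\alpha=\sum m_Y\dEu_Y$ and $\chi_k(\alpha)=\chi_k(\pi_*\alpha)$ for all $k$. Therefore
\[
d_k(Z)=\mu_k+\sum_Ym_Y\,d_k(Y).
\]
By Proposition \ref{p:loss} and induction, $d(Z)$ is zero or positive. It is zero exactly when $p\notin\widetilde Z$ and every $Y$ satisfies (\ref{eq:growth}). The condition $p\notin\widetilde Z$ is equivalent to the case $k=N-1$ of (\ref{eq:growth}), and it makes $\pi|_Z$ finite. Given this case, (\ref{eq:loci}) shows that the remaining cases of (\ref{eq:growth}) for $Z$ are equivalent to (\ref{eq:growth}) for all $Y$. \qed

\subsection{Proof of Theorem \ref{t:max}}
Put $g(\alpha)=\sum_k\gamma_k(\alpha)u^k$ and $G(\alpha)=\sum_I\gamma_I(\alpha)u^{|I|}$, and take $\alpha=\dEu_Z$. We use induction on $N$.

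If $Z=Z'\times\bC$, then $G(\alpha)=uG(\dEu_{Z'})$ by Proposition \ref{p:degrees}. For $k\ge1$, a general affine subspace of codimension $k$ projects isomorphically onto a general one of codimension $k-1$. So $\chi_k^\gen(\alpha)=-\chi_{k-1}^\gen(\dEu_{Z'})$ and $\chi_0^\gen(\alpha)=\chi_1^\gen(\alpha)$. By (\ref{eq:gen}), $g(\alpha)=ug(\dEu_{Z'})$, and the claim follows from the one for $Z'$.

If $Z$ is not a cylinder, then $\pi_*\alpha$ is effective and $G(\alpha)=G(\pi_*\alpha)$, by Propositions \ref{p:push} and \ref{p:degrees}. Summation by parts in (\ref{eq:gen}) gives
\[
g(\alpha)=\chi_0^\gen(\alpha)+(1+u)\sum_{k\ge1}(-1)^k\chi_k^\gen(\alpha)u^{k-1},
\]
and likewise for $\pi_*\alpha$. Hence
\[
g(\alpha)-G(\alpha)=(1+u)\sum_{k\ge1}\mu_ku^{k-1}+\bigl(g(\pi_*\alpha)-G(\pi_*\alpha)\bigr).
\]
We conclude by Proposition \ref{p:loss} and induction. \qed

\section{Interpretation of the degrees by Morse theory}\label{s:morse}

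\subsection{A section of the logarithmic cotangent bundle}
The form
\[
\partial\log(1+|x-a|^2)=\frac{|x-a|^2}{1+|x-a|^2}\cdot\frac{dx}{x-a}
\]
extends to a smooth section of $L$ whose only zero is $a$. So $\partial\rho$, for $\rho$ as in (\ref{eq:rho}), extends to a smooth section of $L^N$. Its graph $\Gamma$ is compact. Such sections are used in the topological proof of \cite[Theorem 1.6]{WZ}. Weights of very different sizes are used to count critical points on arrangement complements in \cite{AEP}.

We write $\rho_k$ for the sum of the first $k$ terms of $\rho$, and $\Gamma'\subset L^{N-1}$ for the graph attached to $\rho_{N-1}$. If finitely many statements hold eventually, then so does their conjunction.

\begin{lemma}\label{l:avoid}
If $R\subset L^N$ is a closed algebraic set of dimension less than $N$, then eventually $\Gamma\cap R=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $N$, and may assume that $R$ is irreducible. If $R\not\subset E_N$, then $\Gamma'$ eventually misses $q(R\cap E_N)$. So $R$ misses the compact set $\Gamma'\times\bP^1\subset E_N$, and hence it misses $\Gamma$ for small $\delta_N$.

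If $R\subset E_N$, then $R'=q(R\cap\{x_N=a_N\})$ has dimension less than $N-1$ for all but at most one $a_N$. Eventually $\Gamma'$ misses $R'$. This suffices, because $\Gamma\cap E_N=\Gamma'\times\{a_N\}$.
\end{proof}

Let $\cT\subset\bC^N\oplus\check\bC^N$ be a complex Lagrangian subspace, and let $H$ be a real quadratic form on $\bC^N$. The formula
\[
H_\cT(v)=H(v)-2\re\langle\zeta,v\rangle,\qquad(v,\zeta)\in\cT,
\]
defines a quadratic form on the projection of $\cT$ to $\bC^N$.

A point $x\in Z_\reg$ is critical for $\rho|_Z$ if and only if $\partial\rho(x)\in T_Z^*$. In any holomorphic chart, the Hessian of $\rho|_Z$ at $x$ is then $H_\cT$, where $H$ is the Hessian of $\rho$ and $\cT$ is the tangent space of $T_Z^*$ at $\partial\rho(x)$. One sees this by differentiating $\langle\xi,\dot x\rangle=0$ along a curve in $T_Z^*$. The Hessian is nondegenerate exactly when $\Gamma$ meets $T_Z^*$ transversally there. By \emph{signature} we mean the number of positive squares minus the number of negative squares.

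\begin{lemma}\label{l:signature}
The pairs $(\cT,H)$ for which $H_\cT$ is nondegenerate form an open set, on which the signature of $H_\cT$ is locally constant.
\end{lemma}

\begin{proof}
Fix such a pair $(\cT_0,H_0)$, and write $\bC^N=T_0\oplus T_1$, where $T_0$ is the projection of $\cT_0$. A nearby $\cT$ has equations
\[
\zeta_0=Av_0+B^t\zeta_1,\qquad v_1=-Bv_0+D\zeta_1,
\]
with $A$ and $D$ symmetric, $A$ close to its value for $\cT_0$, and $B$ and $D$ small. Its projection is parametrized by $v_0$ and $w=D\zeta_1$. By Takagi's factorization, $D$ is diagonal with entries $d_j\ge0$ in some unitary basis of $T_1$. Then
\[
H_\cT=H(v_0,w-Bv_0)-2\re\langle Av_0,v_0\rangle-2\sum_{d_j>0}\re(w_j^2)/d_j .
\]
The block of $w$ is a bounded perturbation of a form with the large eigenvalues $\pm2/d_j$. So it is nondegenerate, has signature $0$, and has small inverse. The mixed block is bounded. Hence the Schur complement of the block of $w$ is close to $(H_0)_{\cT_0}$.
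\end{proof}

\begin{proposition}\label{p:morse}
Let $Z\subset\bC^N$ be irreducible. Eventually, $\Gamma\cap\ov{T_Z^*}$ is finite and lies over nondegenerate critical points of $\rho|_{Z_\reg}$. These can be labelled so that $\gamma_I(Z)$ of them have label $I$, and the Hessian at those points has signature $2|I|$.
\end{proposition}

\begin{proof}
We use induction on $N$. By Lemma \ref{l:avoid}, $\Gamma$ eventually meets $\ov{T_Z^*}$ only over $Z_\reg$. To each critical point we shall attach a \emph{parent}. This is a critical point of $\rho_{N-1}$ on some $Y_\reg$, where $T_Y^*$ occurs in $\pi^0T_Z^*$ or in $\pi^1T_Z^*$. We shall also see that
\begin{equation}\label{eq:values}
\text{as }\delta_N\to0,\text{ each critical value tends to that of the parent.}
\end{equation}

If $Z=Z'\times\bC$, the critical points are the points $(x',a_N)$, with $x'$ critical on $Z'$. We take $x'$ as the parent and add $N$ to its label. The signature increases by $2$, and Proposition \ref{p:degrees} gives the count.

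Assume from now on that $Z$ is not a cylinder. We give each critical point the label of its parent. By Proposition \ref{p:degrees}, two facts remain to be shown: the number of children of a parent on $Y$ is the multiplicity of $T_Y^*$ in $\pi^0T_Z^*$, and every child is nondegenerate with the signature of its parent.

\smallskip\noindent\emph{Step 1. The count.}
Let $\nu:\widetilde W\to\ov{T_Z^*}$ be the normalization, and write $\nu^*E_N=\sum e_FF$. Then $\pi^0T_Z^*=\sum e_Fd_FT_{Y_F}^*$. Here the sum is over those $F$ which $q\nu$ maps generically finitely onto some $\ov{T^*_{Y_F}}$, and $d_F$ is the degree of this map. Choose $a_N$ different from the constant values of $x_N$ on the divisors $F$.

Outside a closed set of dimension less than $N-1$ in $L^{N-1}$, the following holds. Only the divisors in this sum have points there, the fibres of $F\to\ov{T^*_{Y_F}}$ have $d_F$ points, and near each of these points:
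\begin{itemize}
\item $\widetilde W$ and $F$ are smooth, $\nu^{-1}(E_N)=F$, and $q\nu|_F$ is an immersion;
\item $x_N\ne a_N$, and $x_N$ has no pole outside $F$.
\end{itemize}
By Lemma \ref{l:avoid}, $\Gamma'$ eventually avoids that closed set. Let $o\in F$ be a point over $\Gamma'$. By induction, $q\nu(o)$ is a smooth point of $T^*_{Y_F}$ at which $\Gamma'$ is transversal. Write $e=e_F$ and $\delta=\delta_N$.

Put $(y,\sigma)=(x_N,\xi_N)$ if $x_N(o)\ne\infty$, and $(y,\sigma)=(\log x_N,\,x_N\xi_N)$ otherwise. Then $\xi_N\,dx_N=\sigma\,dy$, and $\sigma$ is a fibre coordinate of $L$. Choose coordinates $(b_1,\dots,b_{N-1},z)$ on $\widetilde W$ at $o$ such that $\sigma=z^e$ and the $b_j$ are pulled back from linear functions on $T^*\bC^{N-1}$. Near $o$, the set $\nu^{-1}(\Gamma)$ is given by $q\nu\in\Gamma'$ and $z^e=\delta\psi$. Here $\psi$ is smooth, independent of $\delta$, and nonzero because $x_N\neq a_N$. So this set is the union, over the $e$ roots $r$ of $r^e=\delta$, of the solutions of
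\[
q\nu\in\Gamma',\qquad z=r\psi^{1/e}.
\]
For $r=0$, the point $o$ is a nondegenerate solution. By the implicit function theorem there is exactly one solution near $o$ for each small $r$. We obtain $e$ distinct points of $\nu^{-1}(\Gamma)$, and take the critical point under $q\nu(o)$ as their parent.

Since $\nu$ is proper and $\Gamma$ tends to the compact set $\Gamma'\times\bP^1$, there are no further points of $\nu^{-1}(\Gamma)$ for small $\delta$. Since $\nu$ is an isomorphism over $Z_\reg$, the count follows. At our solutions $|z|$ is comparable to $\delta^{1/e}$. So the last term of $\rho$ is $O(\delta|\log\delta|)$, which proves (\ref{eq:values}).

\smallskip\noindent\emph{Step 2. The signature.}
Near $o$ we have $dy=\phi\,dz/z+\sum\phi_j\,db_j$, with $\phi$ and $\phi_j$ holomorphic. If $x_N(o)\ne\infty$, then $\phi(o)=0$. Near a child, use the chart $(x_{[N-1]},\tilde y)$ of $\bC^N$, where $\tilde y=\sqrt\delta\,y$. The coordinate conjugate to $\tilde y$ is $\tilde\sigma=\sigma/\sqrt\delta$. Let $(\cT,H)$ be the pair attached to the child in this chart, and let $(\cT',H')$ be the pair of its parent.

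As $\delta\to0$, the form $H$ tends to $H'\oplus H''$, where $H''$ is the limit of the Hessian of $\log(1+|x_N-a_N|^2)$ in the coordinate $y$. If $x_N(o)=\infty$, this function is $2\re y$ plus a smooth function of $\exp(-y)$, so $H''=0$.

The space $\cT$ contains the images of the vectors $\partial/\partial b_j$. These have $d\tilde\sigma=0$ and $d\tilde y=\sqrt\delta\,\phi_j$, so they tend to a basis of $\cT'\oplus0$. Every limit of $\cT$ is Lagrangian, and therefore has the form $\cT'\oplus\ell$ for a line $\ell\subset\bC^2$. Since $dz/z=d\sigma/(e\sigma)$, and $\sigma=\delta\psi$ at the child, we have
\[
d\tilde y=\frac{\phi}{e\psi}\,d\tilde\sigma+\sqrt\delta\sum_j\phi_j\,db_j\qquad\text{on }\cT.
\]
Hence $\ell=\{d\tilde y=\kappa\,d\tilde\sigma\}$, where $\kappa=\phi(o)/(e\psi(o))$.

If $\kappa=0$, then $H''_\ell$ is the form on the zero space. If $\kappa\neq0$, then $x_N(o)=\infty$ and $H''_\ell(v)=-2\re(v^2/\kappa)$. In both cases $H''_\ell$ is nondegenerate of signature $0$. By Lemma \ref{l:signature}, for small $\delta$ the form $H_\cT$ is nondegenerate and has the signature of $H'_{\cT'}$.
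\end{proof}

\subsection{Proof of Theorem \ref{t:morse}}
By Lemma \ref{l:avoid}, $\Gamma$ eventually meets each $\ov{T^*_{\bar S}}$ only over $S$, and misses the pairwise intersections of these varieties. So $\partial\rho$ is normally nondegenerate at every stratified critical point. The first assertion now follows from Proposition \ref{p:morse}, because signature $2|I|$ on $S$ means index $\dim S-|I|$.

For $1\le k\le N$, choose a dense Zariski open set $\Omega_k\subset\bC^k$ over which $x_{[k]}|_X$ is a locally trivial fibration, possibly with empty fibre \cite[Corollaire 5.1]{Ve}. Shrink it so that it misses the proper subvarieties $Y$ occurring in (\ref{eq:disc}) for the functions $\dEu_{\bar S}$. Eventually $a_{[k]}\in\Omega_k$. Put $c_0=\infty$. Just after choosing $\delta_k$, choose $0<c_k<c_{k-1}$ so small that the star-shaped set $\{\rho_k\le c_k\}$ lies in $\Omega_k$. Define
\[
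X_k=X\cap\{x_{[k]}=a_{[k]}\},\quad X_k^+=X\cap\{\rho_k<c_k\},\quad O_k=X\cap\{\rho<c_k\}.
\]
All three sequences decrease, and $X_k\subset X_k^+$ is a homotopy equivalence.

Take a critical point with label $I$, and pass to its parent $N-k$ times. We reach a critical point of $\rho_k$, with label $I\cap[k]$, on some $Y\subset\bC^k$. If $I\supset[k]$, then $Y=\bC^k$ and this point is $a_{[k]}$, with critical value $0$. Otherwise $Y\neq\bC^k$, and the critical value exceeds $c_k$. By (\ref{eq:values}), eventually $c_k$ is not a critical value of $\rho$, and the critical points in $O_k$ are those with $I\supset[k]$. By stratified Morse theory \cite{GM}, $O_k$ is obtained up to homotopy from $O_{k+1}$ by attaching the Morse data listed in the theorem. (Coinciding critical values can be separated by a small perturbation.)

It remains to show that $O_k\subset X_k^+$ is eventually a homotopy equivalence, for $0<k<N$. Fix the parameters up to $c_k$. Consider the set of positive $(\delta_{k+1},\dots,\delta_N)$ for which $c_k$ is not a stratified critical value of $\rho$. It is definable in the o-minimal structure $\bR_{\exp}$ \cite{Wi}. Take a cell decomposition compatible with this set and with the positive orthant \cite[Chapter 3]{vdD}. The lowest open cell of the orthant has the form
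\[
\Delta=\{0<\delta_i<f_i(\delta_{k+1},\dots,\delta_{i-1}),\ k<i\le N\},
\]
with continuous positive functions $f_i$, which we may take to be finite. The parameters eventually lie both in $\Delta$ and in our set. So $\Delta$ meets our set, and is therefore contained in it. By Thom's isotopy lemma, the sets $O_k$ form a locally trivial family over $\Delta$.

From any point of $\Delta$ there starts a path $\delta(s)$, $s\ge0$, in $\Delta$ along which every coordinate decreases to $0$. Indeed, write $f_i(s)$ for the value of $f_i$ along the coordinates already constructed, and put
\[
\delta_i(s)=\frac{\delta_i(0)}{(1+s)f_i(0)}\ \min_{s'\le s}f_i(s').
\]
The corresponding open sets $O_k(s)$ increase, and their union is $X_k^+$. For $s<s'$, both $O_k(s)$ and $O_k(s')$ are homotopy equivalent to the total space of the family over $[s,s']$. The homotopy $(x,r)$, $s\le r\le s'$, in that space then shows that the inclusion $O_k(s)\subset O_k(s')$ is a homotopy equivalence. So $O_k(0)\subset X_k^+$ is a weak equivalence. Both sets are open in the triangulable space $X$, so it is a homotopy equivalence. \qed

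\begin{example}\label{e:arr}
Let $f$ be a product of $d$ affine forms defining an arrangement of $d$ hyperplanes in $\bC^n$. Its complement $U$ is isomorphic to $X=\{x_{n+1}f=1\}$. Let $F$ run over the flats of the arrangement, and let $m(F)$ be the M\"obius function, whose sign is $(-1)^{n-\dim F}$. Then $\pi_*1_X=1_U=\sum_Fm(F)1_F$, so Proposition \ref{p:push} gives $\pi^0T_X^*=\sum_F|m(F)|\,T_F^*$.

An affine subspace $F$ is either a cylinder or is projected isomorphically by $\pi$. So it has a single nonzero degree $\gamma_I(F)=1$, and $|I|=\dim F$. Therefore
\[
\sum_{|I|=n-j}\gamma_I(X)=\sum_{\dim F=n-j}|m(F)|=b_j(U),
\]
where the last equality is classical \cite{OT}. Thus the first inequality of (\ref{eq:betti}) is an equality for every $j$, while the generic bound for $b_0(X)=1$ is $\gamma_n(X)=d+1$. In particular $\rho$ is a perfect Morse function on $U$. This recovers the minimality theorem of Dimca and Papadima \cite{DP} and of Randell \cite{Ra}.
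\end{example}

\end{document}
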